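\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\def\cP{{\mathcal P}}

\title{Connecting terminals in biased Maker-Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the biased Shannon switching game with $k$ terminals: Maker and Breaker claim one and $b$ edges of a simple graph per round, and Maker tries to connect $k$ given vertices. We show that Maker wins on every $\lambda$-edge-connected graph with $n$ vertices if $b\le c\lambda/\ln(k+n/\lambda)$. For Breaker's bias at least two this is best possible up to the constant $c$, for all $n$, $k$ and $\lambda$. As a consequence we find the correct order of the edge-connectivity which guarantees Maker an odd cycle in a non-bipartite graph, improving a theorem of Ferber, Glebov, Krivelevich, Liu, Palmer, Valla and Vizer.
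\end{abstract}

\section{Introduction}

In a $(1:b)$ Maker-Breaker game on a finite set $X$, two players take turns in claiming free elements of $X$. Maker gets one element per turn and Breaker gets up to $b$, where $b$ is called the \emph{bias}. Maker wins if her elements eventually contain one of a given family of winning sets, and Breaker wins otherwise. We refer to \cite{BeckBook,HKSS} for background. In our games $X$ is the edge set of a graph $G$, and graphs are simple unless we call them multigraphs.

One of the oldest games of this kind is the Shannon switching game, in which Maker wants a path between two given vertices. More generally, let $Z\subseteq V(G)$ be a set of $k\ge2$ \emph{terminals}. In the \emph{switching game} on $(G,Z)$, Breaker moves first, and Maker wins if all of $Z$ ends up in one component of her graph. For $Z=V(G)$ this is the connectivity game. The unbiased Shannon game was solved by Lehman~\cite{Lehman}. His theorem, together with the tree packing theorem of Nash-Williams and Tutte, shows that for $b=1$ Maker wins on every $4$-edge-connected graph, whatever its order and whatever the terminals.

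For $b\ge2$ no constant edge-connectivity suffices, and it is natural to ask how much is needed. The connectivity game on $K_n$ has threshold bias $(1+o(1))n/\ln n$, by results of Chv\'atal and Erd\H{o}s~\cite{CE} and of Gebauer and Szab\'o~\cite{GS}. For general graphs on $n$ vertices, Alon, Hefetz and Krivelevich~\cite{AHK} proved that edge-connectivity $100\,b\log_2b\,\log_2n$ is enough. Applying Beck's criterion~\cite{Beck82} to the family of all cuts, and counting these as in \cite{KS}, improves this to $O(b\ln n)$.

These bounds take no account of the number of terminals, and they never allow a bias of larger order than $n/\ln n$. This is a limitation of the method. Even for two terminals in $K_n$, the sum in Beck's criterion exceeds one when $b\ge 3n/\ln n$, because of the cuts that split off a terminal together with one further vertex. We determine the correct order of magnitude for all values of the parameters.

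\begin{theorem}\label{thm:maker}
Let $G$ be a $\lambda$-edge-connected graph on $n$ vertices, and let $Z$ be a set of $k\ge2$ of its vertices. If
\[
b\le 10^{-5}\,\frac{\lambda}{\ln(k+n/\lambda)},
\]
then Maker wins the $(1:b)$ switching game on $(G,Z)$.
\end{theorem}

\begin{theorem}\label{thm:breaker}
Let $1\le\lambda<n$ and $2\le k\le n$. There are a $\lambda$-edge-connected graph $G$ on $n$ vertices and a set $Z$ of $k$ vertices such that Breaker wins the $(1:b)$ switching game on $(G,Z)$ whenever
\[
b\ge\max\Big\{2,\ 128\,\frac{\lambda}{\ln(k+n/\lambda)}\Big\}.
\]
\end{theorem}

Theorem~\ref{thm:maker} goes beyond the bound $O(b\ln n)$ in order of magnitude when $k=n^{o(1)}$ and $\lambda=n^{1-o(1)}$. For instance, on a graph of linear edge-connectivity Maker connects any $k$ vertices against a bias of order $n/\ln k$.

Our second subject is the \emph{odd cycle game}, in which Maker moves first and wants to claim an odd cycle. It has been studied on $K_n$ in \cite{BP,CMPSS}. On general graphs it is the first case of a question of Duffus, \L uczak and R\"odl~\cite{DLR}. Ferber et al.~\cite{FGK} proved that, for large $n$, Maker wins on every non-bipartite graph whose edge-connectivity is at least $10^4\,b^2(\log_2b)^2\log_2n$. We replace this by a condition of optimal order.

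\begin{theorem}\label{thm:odd}
Let $n\ge3$ and $1\le\lambda<n$, and put $b_0=\lambda/\ln(2+n/\lambda)$.
\begin{enumerate}
\item[(i)] If $b\le10^{-6}b_0$, then Maker wins the $(1:b)$ odd cycle game on every non-bipartite $\lambda$-edge-connected graph with $n$ vertices.
\item[(ii)] If $b\ge\max\{2,1300\,b_0\}$, then Breaker wins this game on some such graph.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:maker} has two ingredients. The first is a potential criterion in which a forbidden configuration prescribes elements that Maker owns as well as elements that she misses. It lets her ignore a cut unless her own earlier moves have made it relevant. The second is a bound on the number of cuts in which every vertex keeps a quarter of its edges on its own side. This bound depends on $n/\lambda$ in place of $n$.

Section~\ref{sec:prelim} collects facts on cuts, spanning trees and box games. The two ingredients are proved in Sections~\ref{sec:patterns} and~\ref{sec:stable}, and the three theorems in Section~\ref{sec:main}. Section~\ref{sec:remarks} lists some open problems.

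\subsection{Notation}
We write $d(v)$ for the degree of a vertex $v$ in the graph $G=(V,E)$ on which the game is played. For a subgraph $Y$ of $G$ we let $e(Y)$ be its number of edges and put $d(Y)=\sum_{v\in V(Y)}d(v)$. For $S\subseteq V$, the set of edges with exactly one end in $S$ is denoted by $\partial S$. The set $S$ is \emph{proper} if $S\notin\{\emptyset,V\}$. Symmetric difference is denoted by $\triangle$, so that $\partial(S\triangle S')=\partial S\,\triangle\,\partial S'$. We make no attempt to optimize constants.

\section{Preliminaries}\label{sec:prelim}

We use the following form of the cut counting theorem of Karger and Stein~\cite{KS}, and recall its short proof.

\begin{theorem}\label{thm:karger}
Let $j$ be a positive integer. A $\lambda$-edge-connected multigraph on $N$ vertices has at most $(2N)^{2j}$ proper vertex sets $S$ with $|\partial S|\le j\lambda$.
\end{theorem}

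\begin{proof}
This is trivial for $N\le2j$. Otherwise contract uniformly random non-loop edges until $2j$ vertices remain. With $i$ vertices left there are at least $i\lambda/2$ such edges. Hence a given cut of size at most $j\lambda$ survives with probability at least $\prod_{i=2j+1}^N(1-2j/i)=\binom N{2j}^{-1}$. At most $2^{2j}$ sets survive in any outcome.
\end{proof}

For a connected graph $J$, let $\tau(J)$ be the number of its spanning trees, and let $R_J(u,v)$ be the effective resistance between $u$ and $v$ when all edges are unit resistors. The next facts are classical; see \cite[Chapters 2 and 4]{LP}.

\begin{theorem}\label{thm:electric}
Let $J$ be a connected graph.
\begin{enumerate}
\item[(a)] $R_J$ is a metric on $V(J)$, and adding edges does not increase it. If $u$ and $v$ are joined by $d$ edge-disjoint paths of length two, then $R_J(u,v)\le2/d$.
\item[(b)] An edge $uv$ lies in a uniformly random spanning tree of $J$ with probability $R_J(u,v)$.
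\item[(c)] Adding a new edge $uv$ multiplies $\tau(J)$ by $1+R_J(u,v)$.
\end{enumerate}
\end{theorem}

For Breaker we need a variant of the box game of Chv\'atal and Erd\H{o}s~\cite{CE}.

\begin{lemma}\label{lem:box}
Let $r\in\{1,2\}$, $b\ge2r$ and $m\ge64$. Consider $m$ subsets of the board, each of size at most $\frac1{16}b\ln m$, such that no element lies in more than $r$ of them. Then in the $(1:b)$ game Breaker can claim all elements of one of these sets, no matter who starts.
\end{lemma}

\begin{proof}
Put $q=\lfloor b/(2r)\rfloor\ge b/8$ and $j=\lfloor\log_2m\rfloor-2\ge\frac12\ln m$. Every set has size at most $qj$. Call a set \emph{alive} if it contains no element of Maker.

Breaker plays $j$ phases. In a phase he goes through the alive sets and claims $q$ further elements of each, or all its free elements if there are fewer. If $a$ sets are alive at the start, the phase takes at most $a/(2r)+1$ rounds, so at least $a/2-r$ sets are alive at its end. After $j$ phases at least $(m+2r)2^{-j}-2r>0$ sets are alive, and each of them belongs entirely to Breaker.
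\end{proof}

\section{Avoiding patterns}\label{sec:patterns}

\begin{definition}
A \emph{pattern} on $X$ is a pair $(F,T)$ of disjoint subsets of $X$. A set $M\subseteq X$ \emph{realizes} $(F,T)$ if $F\subseteq M$ and $T\cap M=\emptyset$. For a given bias $b$, the \emph{weight} of $(F,T)$ is $(2b)^{-|F|}e^{-|T|/(5b)}$.
\end{definition}

If $F=\emptyset$ for all patterns, the next statement is, up to constants, the criterion of Erd\H{o}s and Selfridge~\cite{ES} in Beck's biased form~\cite{Beck82}, and we follow their potential method. Pairs of present and absent elements also occur as fingerprints and complements of containers in the work of Nenadov, Steger and Stojakovi\'c~\cite{NSS}. What matters here is the discount $1/(2b)$ for each element of $F$. Maker obtains it by giving up all elements that would do her more harm than good.

\begin{proposition}\label{prop:patterns}
Let $\cP$ be a family of patterns on $X$ of total weight less than $3/4$. In the $(1:b)$ game on $X$, Maker as second player can ensure that some subset $M$ of her elements realizes no pattern of $\cP$.
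\end{proposition}

\begin{proof}
Maker maintains a partition $X=M\cup D\cup U$, starting with $U=X$. The elements of $M$ are hers, those of $D$ are Breaker's or have been discarded, and those of $U$ are free. Put $a=1/(4b)$. For $(F,T)\in\cP$ let $w(F,T)=0$ if $F\cap D\neq\emptyset$ or $T\cap M\ne\emptyset$, and otherwise let
\[
w(F,T)=(2b)^{-|F\setminus M|}(1+a)^{-|T\setminus D|}.
\]
Let $\Phi$ be the sum of these values. For $x\in U$, let $\alpha(x)$ be their sum over the patterns with $x\in T$, and $\beta(x)$ their sum over the patterns with $x\in F$. Then we have the following two rules.
\begin{itemize}
\item Moving $x$ to $D$ changes $\Phi$ by $a\alpha(x)-\beta(x)$, and multiplies each value $w(F,T)$ by at most $1+a$.
\item Moving $x$ to $M$ changes $\Phi$ by $-\alpha(x)+(2b-1)\beta(x)$, and increases each $\alpha(y)$ by at most $(2b-1)\beta(x)$.
\end{itemize}

{\bf Strategy.} Whenever Breaker claims an element of $U$, it is moved to $D$. On her turn, as long as some $x\in U$ satisfies $\beta(x)\ge a\alpha(x)$, Maker discards such an element by moving it to $D$. If $U$ becomes empty, the partition stays fixed and she plays arbitrarily from then on. Otherwise she claims an element $x\in U$ that maximizes $\alpha(x)$, and moves it to $M$.

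\medskip
Since $\ln(1+a)\ge1/(4b+1)\ge1/(5b)$, initially $\Phi<3/4$. Breaker's first turn multiplies $\Phi$ by at most $(1+a)^b\le e^{1/4}<4/3$, so $\Phi<1$ afterwards. Discarding never increases $\Phi$.

Suppose now that Maker claims $x$, and let $A=\alpha(x)$. As $x$ was not discarded, $2b\beta(x)<A/2$. Her move therefore decreases $\Phi$ by at least $A/2$, and afterwards $\alpha(y)\le3A/2$ for all $y\in U$. Breaker's reply increases $\Phi$ by at most
\[
\sum_{i=0}^{b-1}a(1+a)^i\cdot\frac{3A}2\le(e^{1/4}-1)\,\frac{3A}2\le\frac A2.
\]
Hence $\Phi<1$ at the end of the game, when $U=\emptyset$. At that point a pattern realized by $M$ would have $w(F,T)=1$, which is impossible.
\end{proof}

\section{Counting stable cuts}\label{sec:stable}

In this section $G=(V,E)$ is a $\lambda$-edge-connected graph on $n\ge2$ vertices. In particular, $d(v)\ge\lambda$ for every vertex $v$.

\begin{definition}
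A set $A\subseteq V$ is \emph{stable} if every vertex $v\in V$ is incident with at most $\frac34d(v)$ edges of $\partial A$. The sets $\emptyset$ and $V$ are stable.
\end{definition}

\begin{lemma}\label{lem:stabilize}
Every $S\subseteq V$ can be written as $S=A\triangle Q$, where $A$ is stable and
\begin{equation}\label{eq:stabilize}
|\partial S|\ge|\partial A|+\frac\lambda2|Q|.
\end{equation}
\end{lemma}

\begin{proof}
Start with $S$. As long as some vertex has more than three quarters of its edges in the current cut, move it to the other side. Each move shrinks the cut by at least $\lambda/2$, so the process stops at a stable set $A$. It makes at least $|Q|$ moves, where $Q=S\triangle A$.
\end{proof}

The idea that a simple graph can be contracted to about $n/\lambda$ vertices while keeping its non-trivial small cuts comes from work on minimum cut algorithms, by Kawarabayashi and Thorup~\cite{KT} and by Ghaffari, Nowicki and Thorup~\cite{GNT}. We need a version for cuts of all sizes, and obtain it from a random spanning forest.

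\begin{proposition}\label{prop:count}
For every positive integer $j$, the number of proper stable sets $A$ with $|\partial A|\le j\lambda$ is at most $2e^{16j}(32n/\lambda)^{2j}$.
\end{proposition}

\begin{proof}
For a graph $H$ on $V$, let $H^+$ arise from $H$ by adding a vertex $\rho$ adjacent to all of $V$. Let $\mathcal T$ be a uniformly random spanning tree of $G^+$. Say that $\mathcal T$ \emph{detects} a set $A$ if $\mathcal T$ has no edge in $\partial A$ and $\rho$ has degree at most $16n/\lambda$ in $\mathcal T$.

Fix a proper stable set $A$ with $|\partial A|\le j\lambda$, and let $H=G-\partial A$. Every vertex has at least $\lambda/4$ distinct neighbours in $H$. By Theorem~\ref{thm:electric}(a),
\[
R_{H^+}(v,\rho)\le\frac8\lambda\qquad\text{and}\qquad R_{H^+}(u,v)\le\frac{16}\lambda\qquad\text{for all }u,v\in V,
\]
and these bounds persist when edges are added. Adding the edges of $\partial A$ one at a time, we get from Theorem~\ref{thm:electric}(c) that
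\[
\Pr[E(\mathcal T)\cap\partial A=\emptyset]=\frac{\tau(H^+)}{\tau(G^+)}\ge\Big(1+\frac{16}\lambda\Big)^{-j\lambda}\ge e^{-16j}.
\]
Conditioned on this event, $\mathcal T$ is a uniform spanning tree of $H^+$. By Theorem~\ref{thm:electric}(b), the conditional expected degree of $\rho$ is at most $8n/\lambda$. Markov's inequality now shows that $A$ is detected with probability at least $\frac12e^{-16j}$.

On the other hand, consider an outcome in which $\rho$ has degree $N\le16n/\lambda$. The forest $\mathcal T-\rho$ has $N$ components, and every detected set is a union of some of them. Contracting the components in $G$ gives a $\lambda$-edge-connected multigraph on $N$ vertices. By Theorem~\ref{thm:karger}, at most $(32n/\lambda)^{2j}$ proper sets $A$ with $|\partial A|\le j\lambda$ are detected. Comparing the two estimates for the expected number of detected proper stable sets with $|\partial A|\le j\lambda$ proves the proposition.
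\end{proof}

\section{Main proofs}\label{sec:main}

\subsection{Maker's strategy}

We prove {\bf Theorem~\ref{thm:maker}}. Put
\[
L=\ln(k+n/\lambda)>1,\qquad K=\lambda/b\ge10^5L,\qquad \eta=e^{-K/320}\le e^{-312L}.
\]
We construct a family of patterns on $E$ of total weight less than $3/4$, such that every edge set which fails to connect $Z$ realizes one of them. By Proposition~\ref{prop:patterns}, this proves the theorem. We begin with two estimates.

\begin{claim}\label{cl:cuts}
The sum of $e^{-|\partial A|/(320b)}$ over all proper stable sets $A$ is less than $1/100$.
\end{claim}

\begin{proof}
Since $L>1$ and $n/\lambda\le e^L$, the bound in Proposition~\ref{prop:count} is at most $e^{26jL}$. A proper set $A$ has $|\partial A|\ge\lambda$, so $j=\lceil|\partial A|/\lambda\rceil$ satisfies $|\partial A|\ge j\lambda/2$. The sum is therefore at most
\[
\sum_{j\ge1}e^{26jL-jK/640}\le\sum_{j\ge1}e^{-130j}<\frac1{100}.\qedhere
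\]
\end{proof}

For a tree $Y\subseteq G$, possibly a single vertex, let
\[
\omega(Y)=(2b)^{-e(Y)}e^{-d(Y)/(160b)}.
\]

\begin{claim}\label{cl:trees}
For every vertex $v$, the sum of $\omega(Y)$ over all trees $Y\subseteq G$ containing $v$ is at most $\eta$.
\end{claim}

\begin{proof}
Let $z_h(v)$ be this sum restricted to trees of depth less than $h$ when rooted at $v$, so that $z_0(v)=0$. Assume that $z_h(u)\le\eta$ for all $u$. A tree rooted at $v$ is determined by choosing, for each neighbour $u$ of $v$, either nothing or the branch rooted at $u$. As $\eta\le1/160$, we obtain
\[
z_{h+1}(v)\le e^{-d(v)/(160b)}\Big(1+\frac\eta{2b}\Big)^{d(v)}\le e^{-d(v)/(320b)}\le\eta.
\]
The claim follows by induction on $h$.
\end{proof}

Call a tree \emph{small} if it has at most $\lambda/8$ vertices. Our patterns are of three types.

\medskip
{\bf Type I.} The patterns $(\emptyset,\partial S)$, where $S=A\triangle Q$ for a stable set $A$ and a set $Q$ with $|Q|\ge\lambda/8$, such that \eqref{eq:stabilize} holds.

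\medskip
{\bf Type II.} The patterns $(E(Y),\partial V(Y))$, where $Y$ is a small tree containing a terminal.

\medskip
{\bf Type III.} Choose a proper stable set $A$, vertex-disjoint small trees $Y_1,\dots,Y_\ell$ in $G-\partial A$, and distinct edges $e_1,\dots,e_\ell\in\partial A$ such that $e_i$ has an end in $Y_i$. Here $\ell=0$ is allowed. Let $W=\bigcup_iV(Y_i)$. The corresponding pattern is $(F,T_1\cup T_2)$, where
\begin{align*}
F&=\{e_1,\dots,e_\ell\}\cup\bigcup_iE(Y_i),\\
T_1&=\bigcup_i\partial V(Y_i)\setminus\partial A,\\
T_2&=\{e\in\partial A:\ e\text{ has no end in }W\}.
\end{align*}
The three sets $F$, $T_1$ and $T_2$ are pairwise disjoint.

\begin{claim}\label{cl:cover}
If $M\subseteq E$ and $Z$ is not contained in one component of $(V,M)$, then $M$ realizes a pattern of Type I, II or III.
\end{claim}

\begin{proof}
Let $S$ be the vertex set of a component of $(V,M)$ which contains some but not all terminals. Then $M\cap\partial S=\emptyset$. Write $S=A\triangle Q$ as in Lemma~\ref{lem:stabilize}. If $|Q|\ge\lambda/8$, then $M$ realizes the pattern $(\emptyset,\partial S)$ of Type~I. So assume that $|Q|<\lambda/8$.

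If $A$ is not proper, then $Q$ equals $S$ or $V\setminus S$. In both cases $Q$ is a union of components of $(V,M)$ and contains a terminal. A spanning tree of the component of this terminal is small, and gives a pattern of Type~II realized by $M$.

Finally, let $A$ be proper. Since $\partial S=\partial A\,\triangle\,\partial Q$ is disjoint from $M$, we have
\[
M\cap\partial A=M\cap\partial Q.
\]
Thus $Q$ is a union of components of $(V,M\setminus\partial A)$, and every edge of $M\cap\partial A$ has exactly one end in $Q$. Take those of these components inside $Q$ which meet an edge of $M\cap\partial A$. For the $i$th of them choose a spanning tree $Y_i$ and an edge $e_i\in M\cap\partial A$ which meets it. The trees are small. The edges $e_i$ are distinct, as each has only one end in $Q$.

In the resulting pattern of Type~III we have $F\subseteq M$. The set $T_1$ misses $M$ because each $V(Y_i)$ is a component of $(V,M\setminus\partial A)$. The set $T_2$ misses $M$ because every edge of $M\cap\partial A$ has an end in $W$. So $M$ realizes this pattern.
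\end{proof}

It remains to bound the weights, and we treat the types one by one.

\medskip
{\bf Type I.} By \eqref{eq:stabilize}, the pattern given by $A$ and $Q$ has weight at most $e^{-|\partial A|/(5b)}e^{-K|Q|/10}$. By Claim~\ref{cl:cuts}, the first factor sums to at most $3$ over all stable sets, including $\emptyset$ and $V$. For $x\ge\lambda/8$ we have $\binom nx\le(8en/\lambda)^x\le e^{5Lx}$. So the total weight is at most
\[
3\sum_{x\ge1}e^{(5L-K/10)x}<\frac1{100}.
\]

{\bf Type II.} As $G$ is simple and $Y$ is small, every vertex $v$ of $Y$ has at least $d(v)-\lambda/8\ge\frac78d(v)$ neighbours outside $Y$. The pattern therefore has weight at most $\omega(Y)$. By Claim~\ref{cl:trees}, the total weight is at most $k\eta\le e^{L-312L}<1/100$.

\medskip
{\bf Type III.} Fix a proper stable set $A$ and put $m=|\partial A|$. Consider a pattern belonging to $A$, and let $g=\sum_id(Y_i)$. A vertex $v$ of $Y_i$ is incident with at least $d(v)/4$ edges outside $\partial A$. At most $\lambda/8\le d(v)/8$ of these end in $Y_i$, and the others lie in $T_1$. Each edge is counted at most twice, so $|T_1|\ge g/16$. Moreover, $|T_2|\ge\max\{0,m-g\}$. It follows that
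\[
|T_1\cup T_2|\ge\frac{\max\{m,g\}}{16}\ge\frac{m+g}{32}.
\]
Since $|F|=\sum_i(e(Y_i)+1)$, the weight of the pattern is at most
\[
e^{-m/(160b)}\prod_{i=1}^\ell\frac{\omega(Y_i)}{2b}.
\]
There are $2m$ pairs $(e,v)$ with $v\in e\in\partial A$. The pattern is determined by assigning to each such pair either nothing or a tree containing $v$. By Claim~\ref{cl:trees} and $\eta\le1/320$, the patterns belonging to $A$ have total weight at most
\[
e^{-m/(160b)}\Big(1+\frac\eta{2b}\Big)^{2m}\le e^{-m/(320b)}.
\]
By Claim~\ref{cl:cuts}, the sum over all $A$ is less than $1/100$.

\medskip
Altogether the weight is less than $3/100$. By Proposition~\ref{prop:patterns}, Maker can claim a set $M$ which realizes none of the patterns, and by Claim~\ref{cl:cover} this set connects $Z$. \hfill$\Box$

\subsection{Breaker's strategy}

We prove {\bf Theorem~\ref{thm:breaker}}. Put $N=\max\{k,n/\lambda\}$. In each of three cases we give a $\lambda$-edge-connected graph together with $m\ge N/6$ cuts of size at most $4\lambda$, each of which separates two terminals.

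\medskip
{\bf Case 1.} $\lambda\ge n/4$. Take $G=K_n$ with any $k$ terminals, and use the $m=k\ge N/2$ stars at the terminals. Every edge lies in at most two of them. In this case the assumption on $b$ gives $b\ge32n/\ln(n+4)\ge4$.

\medskip
{\bf Case 2.} $\lambda<n/4$ and $k\ge n/\lambda$. Let $m=\lceil k/2\rceil$. Take a clique on $n-m\ge2\lambda$ vertices, and add $m$ vertices with $\lambda$ neighbours in the clique each. Let $Z$ contain these $m$ vertices. Their stars are pairwise disjoint.

\medskip
{\bf Case 3.} $\lambda<n/4$ and $k<n/\lambda$. Split the vertices into $h=\lfloor n/(2\lambda)\rfloor\ge2$ cliques, each of order at least $2\lambda$. Arrange them in a row and join consecutive cliques by a matching of size $\lambda$. Let $Z$ meet the first and the last clique. The matchings are $m=h-1\ge n/(6\lambda)$ pairwise disjoint cuts.

\medskip
In all cases $\ln(k+n/\lambda)\le\ln(12m)$. If $m<64$, this is less than $7$, so $b\ge4\lambda$ and Breaker claims a whole cut in his first turn. If $m\ge64$, then $\ln(12m)\le2\ln m$, and hence $4\lambda\le\frac1{16}b\ln m$. Breaker then claims one of the cuts by Lemma~\ref{lem:box}, applied with $r=2$ in Case~1 and with $r=1$ otherwise. \hfill$\Box$

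\subsection{Creating odd cycles}

We prove {\bf Theorem~\ref{thm:odd}}, starting with {\bf Maker's part}. As in \cite{FGK}, Maker claims an edge inside one class of a well-connected bipartite subgraph and then joins its ends.

Let $H$ be a spanning bipartite subgraph of $G$ with the largest number of edges, and let $V_1,V_2$ be its classes. Then $H$ contains at least half of every cut $\partial S$ of $G$, since otherwise the classes $V_1\triangle S$ and $V_2\triangle S$ would give more edges. So $H$ is $\lambda'$-edge-connected, where $\lambda'=\lceil\lambda/2\rceil$.

As $G$ is not bipartite, some edge $st$ lies inside $V_1$ or inside $V_2$. Maker claims it in her first move. We have $\ln(2+n/\lambda')\le2\ln(2+n/\lambda)$, and therefore
\[
b\le10^{-6}b_0\le10^{-5}\frac{\lambda'}{\ln(2+n/\lambda')}.
\]
By Theorem~\ref{thm:maker}, she can now claim a path from $s$ to $t$ in $H$. This path has even length, so together with $st$ it forms an odd cycle.

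For {\bf Breaker's part}, suppose first that $n<130\lambda$. Then $b\ge1300\lambda/\ln132\ge2n$. On $K_n$, Breaker answers each move by claiming all free edges that meet Maker's last edge, and her graph remains a matching.

Now let $n\ge130\lambda$ and $h=\lfloor n/(2\lambda)\rfloor\ge65$. Split the vertices into sets $A_1,B_1,\dots,A_h,B_h$, each of size at least $\lambda$. Join $A_i$ completely to $B_i$ for every $i$, and join $A_i$ to $B_{i+1}$ by a matching of size $\lambda$ for every $i<h$. The resulting graph is bipartite and $\lambda$-edge-connected. Add one edge between $A_1$ and $A_h$, which makes it non-bipartite.

Every odd cycle uses the added edge, and so it also uses an edge from each of the $m=h-1$ matchings. Since $\ln(2+n/\lambda)\le\ln(2m+6)\le2\ln m$, we have $\lambda\le\frac1{16}b\ln m$. By Lemma~\ref{lem:box}, Breaker can claim one of the matchings entirely. \hfill$\Box$

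\section{Concluding remarks}\label{sec:remarks}

{\bf Individual graphs.} Theorems~\ref{thm:maker} and~\ref{thm:breaker} describe the worst graph of given order and edge-connectivity. They do not give a counterpart of Lehman's theorem for a single graph.

\begin{problem}
Determine the threshold bias of the Shannon switching game on every graph, up to an absolute constant factor.
\end{problem}

{\bf Effective resistance.} The graphs in Case~3 above show that the dependence on $n/\lambda$ can be forced by many small cuts in series. A bound on the effective resistance limits the number of such cuts.

\begin{problem}
Is there a constant $c>0$ such that Maker wins the $(1:b)$ Shannon switching game on $G$ whenever $R_G(u,v)\le c/b$ for all vertices $u$ and $v$?
\end{problem}

{\bf Large chromatic number.} By Theorem~\ref{thm:odd}(ii), edge-connectivity independent of $n$ does not guarantee Maker an odd cycle when $b\ge2$. However, the examples used there for large $n/\lambda$ are $3$-colourable. Our results do not decide the odd cycle case of the question of Duffus, \L uczak and R\"odl, whose edge version reads as follows (see \cite{AHK,FGK}).

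\begin{problem}
Is there, for every $b$, a constant $r$ such that Maker wins the $(1:b)$ odd cycle game on every graph of chromatic number at least $r$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AHK} N. Alon, D. Hefetz and M. Krivelevich, Playing to retain the advantage, \emph{Combin. Probab. Comput.} 19 (2010), 481--491.

\bibitem{Beck82} J. Beck, Remarks on positional games I, \emph{Acta Math. Acad. Sci. Hungar.} 40 (1982), 65--71.

\bibitem{BeckBook} J. Beck, \emph{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{BP} M. Bednarska and O. Pikhurko, Odd and even cycles in Maker-Breaker games, \emph{European J. Combin.} 29 (2008), 742--745.

\bibitem{CE} V. Chv\'atal and P. Erd\H{o}s, Biased positional games, \emph{Ann. Discrete Math.} 2 (1978), 221--229.

\bibitem{CMPSS} J. Corsten, A. Mond, A. Pokrovskiy, C. Spiegel and T. Szab\'o, On the odd cycle game and connected rules, \emph{European J. Combin.} 89 (2020); arXiv:1906.04024.

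\bibitem{DLR} D. Duffus, T. \L uczak and V. R\"odl, Biased positional games on hypergraphs, \emph{Studia Sci. Math. Hungar.} 34 (1998), 141--149.

\bibitem{ES} P. Erd\H{o}s and J. L. Selfridge, On a combinatorial game, \emph{J. Combin. Theory Ser. A} 14 (1973), 298--301.

\bibitem{FGK} A. Ferber, R. Glebov, M. Krivelevich, H. Liu, C. Palmer, T. Valla and M. Vizer, The biased odd cycle game, \emph{Electron. J. Combin.} 20(2) (2013); arXiv:1210.4342.

\bibitem{GS} H. Gebauer and T. Szab\'o, Asymptotic random graph intuition for the biased connectivity game, \emph{Random Structures Algorithms} 35 (2009), 431--443.

\bibitem{GNT} M. Ghaffari, K. Nowicki and M. Thorup, Faster algorithms for edge connectivity via random 2-out contractions, \emph{Proc. SODA 2020}, 1260--1279.

\bibitem{HKSS} D. Hefetz, M. Krivelevich, M. Stojakovi\'c and T. Szab\'o, \emph{Positional Games}, Birkh\"auser, 2014.

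\bibitem{KS} D. R. Karger and C. Stein, A new approach to the minimum cut problem, \emph{J. ACM} 43 (1996), 601--640.

\bibitem{KT} K. Kawarabayashi and M. Thorup, Deterministic edge connectivity in near-linear time, \emph{J. ACM} 66 (2019), Article 4.

\bibitem{Lehman} A. Lehman, A solution of the Shannon switching game, \emph{J. Soc. Indust. Appl. Math.} 12 (1964), 687--725.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{NSS} R. Nenadov, A. Steger and M. Stojakovi\'c, On the threshold for the Maker-Breaker $H$-game, \emph{Random Structures Algorithms} 49 (2016), 558--578.

\end{thebibliography}

\end{document}
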